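\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Lex}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Hilbert functions of large Artinian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L(n)$ be the number of $O$-sequences of sum $n$, that is, of Hilbert functions of standard graded algebras of length $n$. We prove that $\log L(n)\sim\pi\sqrt n$ and we expand the difference to all orders in the powers $n^{1/4},n^{1/6},n^{1/8},\dots$ We also prove that $L(n+1)/L(n)$ eventually decreases to $1$. The bounds of Stanley and Zanello had left the order of magnitude of $\log L(n)$ open.
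\end{abstract}

\maketitle

\section{Introduction}

How many different Hilbert functions occur among the standard graded algebras of dimension $n$ as vector spaces? Macaulay \cite{Mac} characterized these functions in 1927, and they are known as $O$-sequences or $M$-sequences. They are also the $h$-vectors of Cohen--Macaulay simplicial complexes with $n$ facets; see \cite{Sta} for background. Their number $L(n)$ begins with $1,1,2,3,5,8,12,18$.

Enkosky and Stone \cite{ES} placed $L(n)$ between the number of partitions of $n$ into distinct parts and the $n$-th Fibonacci number. Stanley and Zanello \cite{SZ} then proved that, for some positive constants $c_1,c_2$ and all $n>2$,
\begin{equation}\label{eq:SZ}
c_1\sqrt n\le \log L(n)\le c_2\sqrt n\,\log n,
\end{equation}
and they posed the problem of finding the true asymptotic behaviour. An older question, raised by L.~G.~Roberts in 1992 and discussed in \cite{CG,CGP}, concerns the ratios $L(n+1)/L(n)$, which appear to decrease: do they converge, and is the limit larger than $1$? Cioffi and Guida \cite{CG} gave a recursion for $L(n)$, based on a decomposition of Linusson \cite{Lin}. The recent work of Cioffi, Guida and Pirozzi \cite{CGP} still has \eqref{eq:SZ} as its asymptotic input. This bound leaves $1$ as the only possible limit, but it controls the ratios only in an averaged sense.

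We show here that
\[
\log L(n)=\pi\sqrt n+a_2n^{1/4}+a_3n^{1/6}+a_4n^{1/8}+\cdots
\]
in the sense of asymptotic series, with all $a_d>0$. The leading constant exceeds the constant $\pi\sqrt{2/3}$ of integer partitions \cite{HR}. We also show that the ratios are eventually decreasing and tend to $1$.

The method is the one applied by Bureaux \cite{Bur} to unbalanced bipartite partitions, which goes back in dimension one to Fristedt \cite{Fri} and B\'aez-Duarte \cite{BD}. The objects of all sizes are given a Gibbs measure, the logarithmic partition function is estimated, and a local limit theorem brings the estimate back to a fixed size.

In \cite{Bur} both steps rest on a product formula, which is not available here. We replace it by two arguments. For the partition function, we add the variables one at a time. Each of them acts on its own range of degrees, where it behaves like a gas of hard rods, and contributes one term to the expansion. For the Gaussian fluctuations, we prove that the logarithmic partition function is almost convex as a function of the temperature.

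\section{Notations and statement of the results}\label{sec:results}

We write $f\asymp g$ when $f=O(g)$ and $g=O(f)$. The letters $c,C$ denote positive constants which may change from line to line. All constants may depend on the fixed parameters $d$, $D$ and $R$ that appear below.

\begin{definition}
An \emph{order ideal} is a finite set of monomials in $x_0,x_1,\dots$ which contains all divisors of its elements. A sequence $(h_0,h_1,\dots)$ is an \emph{$O$-sequence} if some non-empty order ideal has exactly $h_i$ elements of degree $i$ for every $i$. We denote by $L(n)$ the number of $O$-sequences of sum $n$, and for $\beta>0$ we set
\[
Z_\beta:=\sum_{n\ge1}L(n)e^{-\beta n}.
\]
\end{definition}

The coefficients of our expansion are defined through auxiliary functions. Let $u_d(x)=x^d/d!$, and let $W$ be the inverse of $w\mapsto we^w$ on $[0,\infty)$. For $d\ge2$, consider the functions $\gamma\colon(0,\infty)\to[d,d+1]$ such that $\gamma(x)/x$ is non-increasing and $x\gamma(x)$ is non-decreasing. We will see that exactly one of them, denoted by $\gamma_d$, has the following property: for each $x>0$ there is $y\in(0,x)$ such that
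\begin{equation}\label{eq:gamma}
y=\int_0^x\frac{dv}{1+\rho(v)},\quad \gamma(x)=\frac{d\,u_d(x)}{\rho(x)},\quad\text{where }\rho(v)=W\Bigl(\frac{y}{\gamma(y)}\,u_d'(v)e^{u_d(v)}\Bigr).
\end{equation}
We put
\[
\kappa_1:=\frac{\pi^2}4,\qquad \kappa_d:=\int_0^\infty\log\frac{\gamma_d(x)}{d}\,dx\quad(d\ge2).
\]

\begin{theorem}\label{thm:main}
All the constants $\kappa_d$ are finite and positive, and the following hold as $n\to\infty$.
\begin{enumerate}[(i)]
\item For every fixed $D\ge1$,
\[
\log L(n)=\pi\sqrt n+\sum_{d=2}^D\kappa_d\Bigl(\frac{2\sqrt n}{\pi}\Bigr)^{1/d}+O\bigl(n^{\frac1{2D+2}}\bigr).
\]
\item With $\beta_n=\pi/(2\sqrt n)$,
\[
L(n)\sim\frac{e^{-\kappa_2^2/(4\pi^2)}}{(4n)^{3/4}}\;e^{\frac\pi2\sqrt n}\,Z_{\beta_n}.
\]
\item We have
\[
\frac{L(n+1)}{L(n)}=1+\frac{\pi}{2\sqrt n}+\frac{\kappa_2+o(1)}{\sqrt{8\pi}\;n^{3/4}},\qquad
\frac{L(n+1)L(n-1)}{L(n)^2}=1-\frac{\pi+o(1)}{4n^{3/2}}.
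\]
\end{enumerate}
\end{theorem}

Part (iii) contains the answer to Roberts' question. We do not make the threshold explicit.

\begin{corollary}
For $n$ large enough, $L(n)$ is strictly log-concave. The ratios $L(n+1)/L(n)$ then decrease, and their limit is $1$.
\end{corollary}

The factor $Z_{\beta_n}$ in (ii) is not elementary. We determine its logarithm up to $O(n^\eps)$ for every $\eps>0$, but not up to $o(1)$. In any case, no formula of Hardy--Ramanujan type can hold.

\begin{corollary}
There is no finite sum $S(n)$ of terms $an^\alpha$, with $a\in\RR$ and $\alpha>0$, such that $\log L(n)=S(n)+O(\log n)$.
\end{corollary}

\begin{proof}
Take $D$ so large that $1/(2D)$ is smaller than every exponent in $S$. Comparing the coefficients of $n^{1/(2D)}$ in (i) would give $\kappa_D=0$.
\end{proof}

From now on $\beta$ tends to $0$, and we use the notations
\[
q=e^{-\beta},\qquad (q)_m=\prod_{r=1}^m(1-q^r),\qquad \ell=\log\frac1\beta,\qquad T_d=\beta^{-1/d}.
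\]

\section{The probabilistic model}\label{sec:model}

Of two monomials of the same degree, we declare smaller the one with the smaller exponent at the last variable where they differ. A \emph{lex set} is an order ideal whose part of each degree is an initial segment for this order. Macaulay's theorem \cite{Mac}, \cite[Theorem 2.2]{Sta} states that every $O$-sequence comes from a lex set, which is obviously unique.

We give each non-empty lex set $A$ the probability $\PP_\beta(A)=q^{|A|}/Z_\beta$, and we write $N=|A|$. Then
\begin{equation}\label{eq:link}
L(n)=Z_\beta\,e^{\beta n}\,\PP_\beta(N=n).
\end{equation}

For $0\le t\le\infty$, let $\Lex_d(t)$ be the family of lex sets in $x_0,\dots,x_d$, the empty one included, whose elements have degree less than $t$. For such a set, let $\iota_d(A)$ be the least degree of a monomial in $x_0,\dots,x_d$ that is missing from $A$. We define
\[
\Omega_d(s,t):=\sum_{A\in\Lex_d(t),\ \iota_d(A)=s}q^{|A|},\qquad G_d(t,E):=\sum_{s=0}^te^{Es}\,\Omega_d(s,t).
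\]
The number $e^E$ plays the role of a fugacity. In two variables, $\iota_1(A)=s$ means that $h_i=i+1$ for $i<s$ and $s\ge h_s\ge h_{s+1}\ge\cdots$. With the $q$-binomial theorem, this gives
\begin{equation}\label{eq:two}
\Omega_1(s,t)=q^{\binom{s+1}2}\frac{(q)_t}{(q)_s(q)_{t-s}},\qquad G_1(t,E)=\prod_{v=1}^t(1+e^Eq^v).
\end{equation}
More variables are handled by the following form of Linusson's decomposition \cite{Lin}.

\begin{lemma}\label{lem:dec}
The non-empty elements of $\Lex_{d+1}(t)$ are exactly the sets $A=A'\cup x_{d+1}A''$, where $A'\in\Lex_d(t)$ is non-empty and $A''\in\Lex_{d+1}(\iota_d(A')-1)$. The pair $(A',A'')$ is unique, and $\iota_{d+1}(A)=\iota_{d+1}(A'')+1$.
\end{lemma}

\begin{proof}
In degree $i+1$, the monomials in $x_0,\dots,x_d$ come first, followed by the monomials $x_{d+1}w$ in the order of $w$. So if $A$ is a lex set, then $A'$ and $A''$ are lex sets, and $A''$ can have an element of degree $i$ only when $i+1<\iota_d(A')$. Conversely, under these conditions $A$ is made of initial segments. It is an order ideal because $A'$ contains every monomial in $x_0,\dots,x_d$ of degree less than $\iota_d(A')$. Finally, $A$ is full in degree $i+1$ if and only if $A''$ is full in degree $i$.
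\end{proof}

With the convention $G_{d+1}(-1,E)=e^{-E}$, the lemma yields
\begin{equation}\label{eq:recG}
G_{d+1}(t,E)=e^E\sum_{b=0}^t\Omega_d(b,t)\,G_{d+1}(b-1,E).
\end{equation}

Next let $d\ge2$, and let $A'$ be a lex set in $x_0,\dots,x_{d-1}$ with $\iota_{d-1}(A')=t+1$. Let $K_d(t)$ be the sum of $q^{|A\setminus A'|}$ over the lex sets $A$ whose part in these variables is $A'$. Repeated use of Lemma~\ref{lem:dec} shows that this sum depends on $A'$ only through $t$, and that
\begin{equation}\label{eq:recK}
K_d(t)=\sum_{s=0}^t\Omega_d(s,t)K_{d+1}(s),\qquad Z_\beta=\sum_{s\ge1}\Omega_1(s,\infty)K_2(s-1).
\end{equation}

\begin{lemma}\label{lem:crude}
For $d\ge2$ and all $t\ge0$,
\[
1\le K_d(t)\le e^{O(\ell^2T_d)}\prod_{i=1}^t\Bigl(1+\frac{2d+2}{\beta i}\Bigr).
\]
\end{lemma}

\begin{proof}
The set $A\setminus A'$ may be empty, and it is determined by its number of elements in each of the degrees $1,\dots,t$. Hence $1\le K_d(t)\le(1-q)^{-t}$. We insert this bound for $K_{d+1}$ in \eqref{eq:recK}.

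A set $A\in\Lex_d(t)$ with $\iota_d(A)=s$ has at least $u_{d+1}(s)$ elements, so $(1-q)^{-s}q^{|A|/2}\le e^{O(\ell^2T_d)}$. It remains to bound $\sum_{A\in\Lex_d(t)}q^{|A|/2}$.

Let $A$ have $h_i$ elements of degree $i$. Count the pairs $(w,x_j)$ with $w\in A$ of degree $i+1$, each weighted by the exponent of $x_j$ in $w$. Grouping them according to $w/x_j$ shows that $(i+1)h_{i+1}\le(i+d+1)h_i$. The numbers $\delta_i=h_i-\frac{i+1}{i+d+1}h_{i+1}$ are therefore non-negative, and they satisfy
\[
\sum_{i<t}(i+d+1)\delta_i=(d+1)|A|.
\]
Their integer parts determine $h_{t-1},\dots,h_0$ in turn. So the sum is at most $\prod_{i=1}^t(1-q^{i/(2d+2)})^{-1}$, and we conclude with $(1-e^{-x})^{-1}\le1+1/x$.
\end{proof}

\section{Approximation in a fixed number of variables}\label{sec:rods}

For $v\ge0$ and $E\in\RR$, set
\[
\rho_1(v,E):=\log(1+e^{\beta v-E}),\qquad\rho_d(v,E):=W\bigl(u_d'(v)e^{\beta u_d(v)-E}\bigr)\quad(d\ge2),
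\]
\[
\Lambda_d(t,E):=\int_0^t\bigl(E+\rho_d(v,E)-\beta u_d(v)\bigr)\,dv .
\]
The function $W$ appears here as the pressure of Tonks' gas of hard rods \cite{Ton}.

\begin{proposition}\label{prop:rods}
Fix $d\ge1$ and $R\ge1$. For all integers $0\le t\le RT_d$ and all $E$ with $t^{d-1}e^{-E}\le R$,
\[
\log G_d(t,E)=\Lambda_d(t,E)+O\bigl(\beta t^d+t^{d-1}e^{-E}\bigr).
\]
\end{proposition}

\begin{proof}
For $d=1$ the integrand equals $\log(1+e^{E-\beta v})$, and the claim follows from \eqref{eq:two}. Let $d\ge2$ and $t\ge1$, and write $u=u_d$, $\rho=\rho_d(\cdot,E)$.

List the monomials in $x_0,\dots,x_{d-1}$ as $w_1,w_2,\dots$, by increasing degree and in decreasing order within each degree. After setting $x_d=1$, the $j$ largest monomials of any given degree in $x_0,\dots,x_d$ become $w_1,\dots,w_j$. Define the increasing map $\theta$ by $w_{\theta(j)}=x_0w_j$.

Suppose that $j_i\ge1$ monomials are missing in degree $i$. The last of their multiples in degree $i+1$ is $x_0w_{j_i}$, so the order ideal condition reads $j_{i+1}\ge\theta(j_i)$. Consequently
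\begin{equation}\label{eq:Xi}
G_d(t,E)=e^{Et}q^{\binom{t+d}{d+1}}\,\Xi_M,\qquad M=\binom{t+d-1}d.
\end{equation}
Here $\Xi_M$ is the sum of $\prod_{j\in S}\omega_j$, with $\omega_j=e^{\beta j-E}$, over the sets $S\subset\{1,\dots,M\}$ in which $j<j'$ implies $\theta(j)\le j'$. For arbitrary non-negative weights, such sums satisfy
\begin{equation}\label{eq:delay}
\Xi_0=1,\qquad\Xi_j=\Xi_{j-1}+\omega_j\Xi_{j^-},\qquad 0\le\frac{\partial\log\Xi_M}{\partial\omega_j}\le1,
\end{equation}
where $j^-$ is the number of $i\ge1$ with $\theta(i)\le j$.

Let $v_j=\deg w_j$, and let $n_v=u'(v)+O((v+1)^{d-2})$ be the number of $j$ with $v_j=v$. Multiplication by $x_0$ preserves the order, so $n_{v_j}\le\theta(j)-j\le n_{v_j+1}$. For $j\le M$ it follows that
\[
j-j^-=u'(v_j)+O(t^{d-2}),\qquad \beta j=\beta u(v_j)+O(1/t).
\]
Moreover $v_j-1\le v_i\le v_j$ when $j^-<i\le j$.

Put $p(v)=e^{\beta u(v)-\rho(v)-E}$, so that $\rho=u'p$. On $[0,t]$ we have $p\asymp e^{-E}=O(t^{1-d})$ and $(\log p)'=O(1/t)$. The numbers $\tilde\Xi_j=\exp\sum_{i\le j}p(v_i)$ satisfy the recursion \eqref{eq:delay} with the weights
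\[
\tilde\omega_j=(e^{p(v_j)}-1)\exp\sum_{j^-<i<j}p(v_i)=p(v_j)\,e^{\rho(v_j)+O(1/t)}=\omega_je^{O(1/t)}.
\]
Hence $|\log\Xi_M-\log\tilde\Xi_M|\le\sum_j|\omega_j-\tilde\omega_j|=O(t^{d-1}e^{-E})$. Finally,
\[
\log\tilde\Xi_M=\sum_{v<t}n_vp(v)=\int_0^t\rho+O(t^{d-1}e^{-E}),
\]
and \eqref{eq:Xi} gives the result.
\end{proof}

We record some properties of $\rho_d$ for $d\ge2$. Write $\rho=\rho_d(v,E)$ and $k=\beta u_d(v)$. By definition,
\begin{equation}\label{eq:rho}
\rho-k+\log\frac\rho k=\log\frac d{\beta v}-E,\qquad \partial_E\rho=-\frac\rho{1+\rho}.
\end{equation}
Call $E$ \emph{$d$-admissible} if $|E+\log(\beta T_d)|\le R$. Since $\rho-k$ and $\log(\rho/k)$ have the same sign, we get for such $E$
\begin{equation}\label{eq:large}
\rho\asymp k\quad\text{and}\quad\rho-k=-\log(v/T_d)+O(1)\qquad(v\ge T_d).
\end{equation}
We also introduce
\[
\chi_d(t,E):=\Lambda_d(t,E)-\int_0^t\log\frac d{\beta v}\,dv=\int_0^t\log\frac k\rho\,dv,
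\]
for which differentiation of \eqref{eq:rho} gives
\begin{equation}\label{eq:chi2}
\partial_v^2\chi_d(v,E)=\frac{1+d(\rho-k)}{v(1+\rho)}.
\end{equation}
By \eqref{eq:large}, the limit $X_d(E):=\chi_d(\infty,E)$ is finite, and for $d$-admissible $E$,
\begin{equation}\label{eq:tail}
\chi_d(t,E)=X_d(E)+O(\ell)\qquad\text{when }t\asymp T_{d-1}.
\end{equation}
For $d=1$ we put $X_1(E):=\Lambda_1(\infty,E)$. For every $d\ge1$, the substitution $v=T_dx$ shows that $X_d$, $X_d'$ and $X_d''$ are $O(T_d)$ at $d$-admissible points.

\section{Calibration of the fugacities}\label{sec:calibration}

By Proposition~\ref{prop:rods}, the mean of $\iota_d$ under the fugacity $e^E$ should be close to $\partial_E\Lambda_d(t,E)$. Equation \eqref{eq:gamma} chooses the fugacity as a function of the degree, in a way that is reproduced by the kernel $\Omega_d$.

\begin{lemma}\label{lem:gamma}
For $d\ge2$, equation \eqref{eq:gamma} has a solution in the class described in Section~\ref{sec:results}. Every such solution satisfies $\gamma>d$, and $\gamma(x)=d+1+O(x^d)$.
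\end{lemma}

\begin{proof}
In this proof only, take $\beta=1$, and drop the index $d$. In terms of $E(x)=\log(\gamma(x)/x)$, the class consists of the locally Lipschitz functions with
\[
d\le xe^{E(x)}\le d+1,\qquad -2/x\le E'(x)\le0.
\]
It is convex, and compact for locally uniform convergence.

Given $E$ in the class and $x>0$, the function $y\mapsto y-\partial_E\Lambda(x,E(y))$ has slope at least $1$. It is negative near $0$ and positive at $x$. Its unique zero $y=\sigma(x)$ is a non-decreasing $1$-Lipschitz function of $x$. Write $\rho(v)=\rho(v,E(y))$ and define
\[
\tilde E(x):=E(y)+\rho(x)-u(x)=\log\frac{u'(x)}{\rho(x)}.
\]
Equation \eqref{eq:gamma} says that $\tilde E=E$. The map $E\mapsto\tilde E$ is continuous. By the Schauder--Tychonoff theorem, it suffices to show that it preserves the class.

By \eqref{eq:rho}, $\rho(v)<u(v)$ if and only if $v>de^{-E(y)}$. This holds at $v=x$, since $x>y\ge de^{-E(y)}$. Thus $xe^{\tilde E(x)}=d\,u(x)/\rho(x)>d$. Furthermore
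\begin{equation}\label{eq:slope}
(u-\rho)'(v)=\frac{d\,u(v)-(d-1)\rho(v)}{v(1+\rho(v))},
\end{equation}
so $u-\rho$ increases once it is positive. The maximum of $\rho/u'=e^{u-\rho-E(y)}$ on $(0,x]$ is therefore attained at $x$, and $\int_0^x\rho\le x\rho(x)/d$. Jensen's inequality gives
\begin{equation}\label{eq:ylow}
y\ge\int_0^xe^{-\rho(v)}dv\ge xe^{-\rho(x)/d}.
\end{equation}
From here on, $u$ and $\rho$ are evaluated at $x$. We obtain
\[
d+1\ge ye^{E(y)}\ge\frac{d\,u}\rho\exp\Bigl(u-\frac{d+1}d\rho\Bigr).
\]
This forces $d\,u\le(d+1)\rho$, that is, $xe^{\tilde E(x)}\le d+1$.

For the derivative, let $f=E\circ\sigma$, so that $f'\le0$. Almost everywhere,
\[
\sigma'=\frac1{1+\rho}+f'\,\partial_E^2\Lambda\le\frac1{1+\rho}.
\]
Since $\sigma(x)\ge x/(1+\rho)$, we get $-f'\le2\sigma'/\sigma\le2/x$. By \eqref{eq:slope},
\[
0\le-x\tilde E'(x)=\frac{d\,u-(d-1)\rho-xf'(x)}{1+\rho}\le\frac{2\rho+2}{1+\rho}=2.
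\]
The class is preserved, so a solution exists.

Now let $\gamma$ be any solution and let $x\le1$. We have $\rho(v)=\rho(x)(v/x)^{d-1}e^{O(u)}$ on $[0,x]$, hence $\log(y/x)=-\rho/d+O(u^2)$ and
\[
\log\frac{\gamma(y)}{\gamma(x)}=\log\frac yx+u-\rho=-u\,\frac{d+1-\gamma(x)}{\gamma(x)}+O(u^2).
\]
Suppose that $g=d+1-\gamma(y_0)$ exceeds $Cu(y_0)$ for some $y_0\le1$, with $C$ large. Along the sequence $y_{j+1}=\sigma(y_j)$, induction shows that $\log\gamma$ decreases by at least $cg\,u(y_j)$ at step $j$. But $y_j\to0$, and $\log(y_j/y_{j+1})\le u(y_j)$ by \eqref{eq:ylow}. So $\sum u(y_j)=\infty$, which contradicts $\gamma\ge d$.
\end{proof}

We fix a solution $\gamma_d$ for each $d\ge2$; its uniqueness will follow from Proposition~\ref{prop:next}. We also set $\gamma_1(x)=x\coth(x/2)$. This choice is suggested by the Hall--Littlewood summation in \cite[III.5, Example 1]{Macd}, although we do not need that identity. For all $d\ge1$, let
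\[
E_d(t):=\log\frac{\gamma_d(t/T_d)}{\beta t},\qquad B_d(t):=\int_0^tE_d(v)\,dv.
\]

\begin{proposition}\label{prop:calib}
For every $d\ge1$ the following hold.
\begin{enumerate}[(a)]
\item $-2/t\le E_d'(t)\le0$ almost everywhere.
\item For every $t>0$ there is $s=s(t)\in(0,t)$ such that
\[
s=\partial_E\Lambda_d(t,E_d(s)),\qquad B_d(t)=\Lambda_d(t,E_d(s))-sE_d(s)+B_d(s).
\]
\item For $t\le RT_d$, we have $\log(t/s)=O(\beta t^d)$ and $E_d(t)=\log\frac{d+1}{\beta t}+O(\beta t^d)$.
\item The limit $s_d^*=s(\infty)$ is a positive constant multiple of $T_d$. We have $0<\kappa_d<\infty$ and, with $E_d^*=E_d(s_d^*)$,
\[
X_d'(E_d^*)=s_d^*,\qquad X_d(E_d^*)-s_d^*E_d^*+B_d(s_d^*)=\kappa_dT_d.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $d\ge2$, take $s=T_d\,\sigma(t/T_d)$. Then \eqref{eq:gamma} becomes
\begin{equation}\label{eq:char}
s=\partial_E\Lambda_d(t,E_d(s)),\qquad E_d(t)=\partial_t\Lambda_d(t,E_d(s)).
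\end{equation}
For $d=1$, with $z=\coth(\beta s/2)$, these two equations read
\[
e^{\beta s}=\frac{1+z}{1+ze^{-\beta t}},\qquad\coth\frac{\beta t}2=1+ze^{-\beta t}.
\]
Both are satisfied when $e^{\beta s}=1+2\tanh(\beta t/2)$.

Statements (a) and (c) follow from these formulas when $d=1$, and from Lemma~\ref{lem:gamma} and \eqref{eq:ylow} otherwise. By \eqref{eq:char}, the two sides of the last identity in (b) have the same derivative almost everywhere. They are locally Lipschitz and tend to $0$ with $t$, so they are equal.

The function $s(t)$ is non-decreasing, and for $t\ge T_d$ it is bounded by $X_d'(E_d(s(T_d)))$. To obtain (d), let $t\to\infty$ in (b), after subtracting $\int_0^t\log\frac d{\beta v}\,dv$ from both sides if $d\ge2$. For $d=1$ we use $\int_0^\infty\log\coth(x/2)\,dx=\pi^2/4$. For $d\ge2$, the positivity of $\kappa_d$ comes from $\gamma_d>d$.
\end{proof}

\section{Expansion of the logarithmic partition function}

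\subsection{From one scale to the next}

Proposition~\ref{prop:rods} describes $G_{d+1}$ up to degrees of order $T_{d+1}$. We now extend the description to the much larger scale $T_d$.

\begin{proposition}\label{prop:next}
Fix $d\ge1$ and $R\ge1$. For all $(d+1)$-admissible $E_0$ and all integers $0\le t\le RT_d$,
\[
\log G_{d+1}(t,E_0)=B_d(t)+\chi_{d+1}(t,E_0)+O(\ell^4).
\]
\end{proposition}

\begin{proof}
Write $G=G_{d+1}(\cdot,E_0)$, $\chi=\chi_{d+1}(\cdot,E_0)$, $r=\rho_{d+1}(\cdot,E_0)$ and $k=\beta u_{d+1}$. Let $\varphi=B_d+\chi$, extended by $\varphi(v)=E_0v$ on $[-1,0]$. We prove by induction on $t\ge-1$ that
\begin{equation}\label{eq:ind}
|\log G(t)-\varphi(t)|\le\ell^3\log(t+2).
\end{equation}
By \eqref{eq:rho} and Proposition~\ref{prop:calib}(c),
\begin{equation}\label{eq:phi1}
\varphi'(v)=E_0+r(v)-k(v)+O(\beta v^d)\qquad(0<v\le RT_d).
\end{equation}
Let $R'$ be a large constant, to be fixed below. For $0\le t\le R'T_{d+1}$, equation \eqref{eq:phi1} and Proposition~\ref{prop:rods} show that $\varphi(t)$ and $\log G(t)$ are both $\Lambda_{d+1}(t,E_0)+O(1)$. So \eqref{eq:ind} holds in this range, and it holds at $t=-1$ by convention.

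Now let $R'T_{d+1}<t\le RT_d$. Put $s=s(t)$ and $\eps=\beta t^d$. Then $s\asymp t$ and $\eps\asymp k(t)/t$, and $\eps$ is bounded. Put also
\[
E=\varphi'(s)=E_d(s)+\lambda,\qquad\lambda=\log\frac{k(s)}{r(s)}.
\]
For large $R'$ we have $s\ge T_{d+1}$, so \eqref{eq:large} gives $\lambda=O(\min(1,\ell/k(t)))$.

\emph{Step 1: comparison of $\varphi$ with its tangent.} We claim that
\begin{equation}\label{eq:tangent}
-C\frac{(v-s)^2}t\le\varphi(v)-\varphi(s)-E(v-s)\le0\qquad(-1\le v\le t).
\end{equation}
By \eqref{eq:large}, \eqref{eq:chi2} and Proposition~\ref{prop:calib}(a), we have $\varphi''(v)\ge-C/v$. This gives the lower bound for $v\ge0$, and it extends to $v\ge-1$ because $E_0-E=O(\ell)$.

The same facts show that $\varphi'$ is non-increasing on $[C_1T_{d+1},\infty)$ for some $C_1$. To the left of this interval, $\varphi'\ge E_0-C_2$ by \eqref{eq:phi1}. By \eqref{eq:large} and \eqref{eq:phi1}, we can fix $R'$ so that $s\ge C_1T_{d+1}$ and $\varphi'(s)\le E_0-C_2$. Then $\varphi'\ge E$ before $s$ and $\varphi'\le E$ after $s$, which proves the upper bound.

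\emph{Step 2: the main term.} For $E'=E_d(s)+O(1)$ and $v\le t$, we have $\rho_d(v,E')=O(\eps)$ and
\[
0\le\partial_E^2\rho_d(v,E')\le-\partial_E\rho_d(v,E')=u_d'(v)e^{-E'+O(\eps)}.
\]
Together with Proposition~\ref{prop:calib}(c), this gives for bounded $y$
\begin{equation}\label{eq:mean}
t-\partial_E\Lambda_d(t,E_d(s)+y)=k(s)e^{-y+O(\eps)},\qquad\partial_E^2\Lambda_d(t,E_d(s)+y)=O(k(t)).
\end{equation}
Consider $\Delta:=E_0+\Lambda_d(t,E)+\varphi(s)-E(s+1)-\varphi(t)$. By Proposition~\ref{prop:calib}(b),
\[
\Delta=[E_0-E]+[\Lambda_d(t,E)-\Lambda_d(t,E_d(s))-\lambda t]+[\chi(s)+\lambda(t-s)-\chi(t)].
\]
The first bracket is $k(s)-r(s)+O(\eps)$, by \eqref{eq:phi1}. By \eqref{eq:mean}, the second one is
\[
k(s)(e^{-\lambda}-1)e^{O(\eps)}=r(s)-k(s)+O(\ell\eps).
\]
The third one is $O(\ell\eps)$, because $\lambda=\chi'(s)$, $t-s=O(k(t))$, and $\chi''=O(\ell/(tk(t)))$ on $[s,t]$. Hence $\Delta=O(\ell\eps)$.

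\emph{Step 3: the upper bound.} Let $\delta=\ell^3/(t+2)=o(1)$. For $0\le b\le t$, concavity of the logarithm gives
\begin{equation}\label{eq:barrier}
\ell^3\log(b+1)\le\ell^3\log(t+2)-\delta(t-b).
\end{equation}
Insert the induction hypothesis, \eqref{eq:tangent} and \eqref{eq:barrier} in \eqref{eq:recG}. The sum over $b$ becomes a multiple of $G_d(t,E+\delta)$, to which Proposition~\ref{prop:rods} applies with error $O(\eps)$. We find
\[
\log G(t)-\varphi(t)-\ell^3\log(t+2)\le\Delta+O(\eps)+[\Lambda_d(t,E+\delta)-\Lambda_d(t,E)-\delta t].
\]
By \eqref{eq:mean}, the bracket is at most $-c\ell^3\eps$, so the right-hand side is negative.

\emph{Step 4: the lower bound.} Let $\nu$ be the law on $\{0,\dots,t\}$ proportional to $\Omega_d(b,t)e^{(E-\delta)b}$. The same substitution, followed by Jensen's inequality, gives
\begin{multline*}
\log G(t)-\varphi(t)+\ell^3\log(t+2)\\
\ge\Delta+O(\eps)+[\Lambda_d(t,E-\delta)-\Lambda_d(t,E)+\delta t]-\frac Ct\,\EE_\nu(b-1-s)^2.
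\end{multline*}
The bracket is at least $c\ell^3\eps$. By \eqref{eq:mean} and Proposition~\ref{prop:calib}(b),
\[
\partial_E\Lambda_d(t,E-\delta)-s=O\bigl(k(t)(|\lambda|+\delta)\bigr)=O\bigl(\ell\sqrt{k(t)}\bigr).
\]
Applying Proposition~\ref{prop:rods} at $E-\delta$ and at $E-\delta\pm k(t)^{-1/2}$, we deduce that
\[
\EE_\nu\exp\bigl(|b-s|/\sqrt{k(t)}\bigr)\le e^{O(\ell)}.
\]
So $\EE_\nu(b-1-s)^2=O(\ell^2k(t))$, and the last term above is $O(\ell^2\eps)$. The right-hand side is therefore positive, which completes the induction.
\end{proof}

\begin{remark}
The proposition holds for every choice of $\gamma_d$. Two choices $\gamma,\tilde\gamma$ thus satisfy $T_d\int_0^x\log(\gamma/\tilde\gamma)=O(\ell^4)$ for each fixed $x$. Letting $\beta\to0$ proves the uniqueness announced in Section~\ref{sec:results}.
\end{remark}

\subsection{Summation over the scales}

\begin{proposition}\label{prop:logZ}
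For every fixed $D\ge1$, we have $\log Z_\beta=\sum_{d=1}^D\kappa_dT_d+O(T_{D+1})$.
\end{proposition}

\begin{proof}
Since $D$ is arbitrary, it is enough to obtain the error $O(\ell T_{D+1})$. We prove, for $d=D,D-1,\dots,1$, that
\begin{equation}\tag{$H_d$}
\log K_{d+1}(s)=B_d(s)+\sum_{j=d+1}^D\kappa_jT_j+O(\ell T_{D+1})\qquad\text{when }s\asymp T_d.
\end{equation}

Let $2\le d\le D+1$ and $t\asymp T_{d-1}$. By Proposition~\ref{prop:next} and \eqref{eq:tail},
\begin{equation}\label{eq:factor}
\log G_d(t,E)=B_{d-1}(t)+X_d(E)+O(\ell^4)
\end{equation}
for $d$-admissible $E$. Let $\nu$ be the law proportional to $\Omega_d(s,t)e^{E_d^*s}$, and let $f(s)=\log K_{d+1}(s)-E_d^*s$. Equation \eqref{eq:recK} reads
\begin{equation}\label{eq:tilt}
K_d(t)=G_d(t,E_d^*)\;\EE_\nu\bigl[e^{f(s)}\bigr].
\end{equation}
Use \eqref{eq:factor} at $E_d^*$ and at $E_d^*\pm T_d^{-1/2}$, recalling that $X_d'(E_d^*)=s_d^*$. Markov's inequality shows that the window $|s-s_d^*|\le\ell^5\sqrt{T_d}$ has $\nu$-probability at least $\frac12$. Moreover, Lemma~\ref{lem:crude} and the inequality $e^{E_d^*}\ge2$ give, for all $s$,
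\begin{equation}\label{eq:f}
f(s)\le o(T_d)+T_d\int_0^{s/T_d}\log\Bigl(\frac12+\frac Cx\Bigr)dx.
\end{equation}

Suppose first that $d=D+1$. Then $f\le CT_d$ everywhere by \eqref{eq:f}, and $f\ge-C\ell T_d$ on the window because $K_{d+1}\ge1$. So \eqref{eq:factor} and \eqref{eq:tilt} give $(H_D)$.

Suppose next that $d\le D$ and that $(H_d)$ holds. Put
\[
f^*=B_d(s_d^*)-E_d^*s_d^*+\sum_{j=d+1}^D\kappa_jT_j.
\]
As $E_d$ is non-increasing and infinite at $0$, we have $f^*\ge cT_d$. By \eqref{eq:f}, $f\le f^*$ outside some range $cT_d\le s\le CT_d$. Inside this range, $(H_d)$ and the concavity of $B_d$ give $f\le f^*+O(\ell T_{D+1})$. On the window, Proposition~\ref{prop:calib}(a) gives $f\ge f^*-O(\ell T_{D+1})$. Hence
\[
\log K_d(t)=B_{d-1}(t)+X_d(E_d^*)+f^*+O(\ell T_{D+1}),
\]
which is $(H_{d-1})$ by Proposition~\ref{prop:calib}(d).

Finally take $d=1$ and $t=\infty$. Here $e^{E_1^*}=2$, and by \eqref{eq:two} the estimate \eqref{eq:factor} holds with $B_0=0$. The second formula of \eqref{eq:recK} reads $Z_\beta=\frac12G_1(\infty,E_1^*)\,\EE_\nu[\mathbf 1_{s\ge1}e^{f(s-1)}]$. The argument of the previous paragraph, based on $(H_1)$, gives the result.
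\end{proof}

\section{The local limit theorem and its application}

\subsection{Gaussian fluctuations}

An expansion with an unbounded error cannot give a central limit theorem by itself. We show that the error varies slowly.

Let $A$ be a non-empty lex set. Its part in $x_0,x_1,x_2$ can be written $\bigcup_jx_2^jC_j$, where the $C_j$ are lex sets in $x_0,x_1$. Let $b_j=\iota_1(C_j)$, and let $a$ be the first index with $C_a$ empty. By Lemma~\ref{lem:dec}, the only constraints are $C_{j+1}\in\Lex_1(b_j-1)$ for $j<a$, and the value of $\iota_2$ is $a$.

The integers $m_j=b_j-b_{j+1}-1$, for $0\le j<a$, thus range freely over the non-negative integers. By \eqref{eq:two}, the total weight of the lex sets with given $(a,m)$ is
\begin{equation}\label{eq:w}
\begin{aligned}
w_\beta(a,m)&=K_3(a-1)\,\Omega_1(b_0,\infty)\prod_{j<a}\Omega_1(b_{j+1},b_j-1)\\
&=K_3(a-1)\prod_{j<a}\frac{q^{\binom{b_j+1}2}}{(1-q^{b_j})\,(q)_{m_j}}.
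\end{aligned}
\end{equation}
Let $J=\lceil\beta^{-1/4}\rceil$ and $N_J=N-\sum_{j<J}|C_j|$.

\begin{lemma}\label{lem:moments}
We have $\EE_\beta b_{J-1}=O(\beta^{-7/8})$ and $\EE_\beta N_J=O(\ell\beta^{-15/8})$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\EE_\beta N\le\frac2\beta\log(Z_{\beta/2}/Z_\beta)=O(\beta^{-2})$. Since $Jb_{J-1}^2\le2N$, the first bound follows.

Now condition on $C_0,\dots,C_{J-1}$. The rest of $A$ may be empty, and it is determined by its number of elements in each degree. If it has an element of degree $i\ge J-1$, then $A$ contains the smaller monomial $x_2^{J-1}x_1^{i-J+1}$. So all its degrees are less than $J+b_{J-1}$. The conditional expectation of $e^{\beta N_J/2}$ is therefore at most $(1-e^{-\beta/2})^{-(J+b_{J-1})}$, and Jensen's inequality gives the second bound.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $\beta_\tau=\beta/(1+\tau)$. There is a real number $S_\beta$ such that, uniformly for $|\tau|\le\beta^{9/20}$,
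\[
\log Z_{\beta_\tau}\ge\log Z_\beta+\tau S_\beta-o(1).
\]
\end{lemma}

\begin{proof}
Fix $(a,m)$, and put $I=\min(a,2J)$ and $y=b_I=b_{2J}$. We dilate the first $I$ coordinates. Let $m_j'=\lfloor(1+\tau)m_j+\xi_j\rfloor$ for $j<I$, with independent $\xi_j$ uniform on $[0,1]$, and let $m_j'=m_j$ for $j\ge I$. For each integer $k$,
\[
\sum_{m_j\ge0}\PP(m_j'=k)=\sum_{m_j\ge0}\bigl(1-|(1+\tau)m_j-k|\bigr)_+\le1+C|\tau|.
\]
Therefore $\sum_{a,m}\EE_\xi w_{\beta_\tau}(a,m')\le e^{CJ|\tau|}Z_{\beta_\tau}$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\log\frac{Z_{\beta_\tau}}{Z_\beta}\ge\EE_\beta\EE_\xi\log\frac{w_{\beta_\tau}(a,m')}{w_\beta(a,m)}-CJ|\tau|.
\end{equation}
We examine the factors in the last line of \eqref{eq:w}. In each case, the change in the logarithm will be bounded below by a linear function of $\tau$, up to a small error.

\emph{The powers of $q$, for $j<I$.} Write $b_j=\mu_j+y_j$, where $\mu_j=\sum_{j\le k<I}m_k$ and $y_j=y+I-j$. The new value $b_j'$ has mean $(1+\tau)\mu_j+y_j$ and variance at most $J$. Hence
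\[
\beta_\tau\EE_\xi\binom{b_j'+1}2-\beta\binom{b_j+1}2=\frac{\beta\tau}2(\mu_j^2-y_j^2-y_j)+O(\beta y_j^2\tau^2+\beta J).
\]

\emph{The factors $(1-q^{b_j})^{-1}$, for $j<I$.} The function $g(x)=\log(1-e^{-x})$ is concave, and $xg'(x)$ decreases from $1$ to $0$. Thus $\EE_\xi g(\beta_\tau b_j')\le g(\beta_\tau\EE_\xi b_j')\le g(\beta b_j)+C|\tau|$.

\emph{The factors $(q)_{m_j}^{-1}$, for $j<I$.} Let $V(\beta,x)=\int_0^x[g(\beta\lceil v\rceil)-g(\beta v)]\,dv$. The properties of $xg'(x)$ give $|x\,\partial_xV|\le1$ and $|\beta\,\partial_\beta V|\le1$. Consequently
\[
\begin{aligned}
\EE_\xi\log(e^{-\beta_\tau})_{m_j'}&=\frac{1+\tau}\beta\int_0^{\beta m_j}g+V(\beta_\tau,(1+\tau)m_j)\\
&=\log(q)_{m_j}+\frac\tau\beta\int_0^{\beta m_j}g+O(|\tau|).
\end{aligned}
\]

\emph{The remaining factors.} Their product is
\[
H=K_3(a-1)\,\frac{q^{\binom{y+1}2}}{(q)_y}\prod_{I\le j<a}\Omega_1(b_{j+1},b_j-1).
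\]
It is a power series in $q$ with non-negative coefficients, so $\log H$ is convex in $\beta$. With $\eta=-\partial_\beta\log H\ge0$, its change is at least $\beta\eta(\tau-2\tau^2)$. The factors $K_3$ and $\Omega_1$ are generating functions of disjoint pieces of $A$ counted in $N_J$, and $\binom{y+1}2\le|C_{2J}|$. So $\eta\le\EE_\beta[N_J\mid a,m]+y/\beta$.

We add these contributions in \eqref{eq:jensen}. The linear terms are integrable and define $\tau S_\beta$. Since $Jy^2\le2N_J$ and $y\le b_{J-1}$, Lemma~\ref{lem:moments} bounds the total error by
\[
C\Bigl(J|\tau|+\beta J^2+\beta\tau^2\,\EE_\beta(\eta+Jy^2+J^3)\Bigr)=O\bigl(\beta^{1/5}+\ell\beta^{1/40}\bigr).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:clt}
Under $\PP_\beta$, the variable $Y=\beta^{3/2}(N-\kappa_1\beta^{-2})$ converges in law to the normal distribution with mean $\kappa_2/2$ and variance $\pi^2/2$.
\end{proposition}

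\begin{proof}
Let $P(\beta)=\sum_{d\le20}\kappa_d\beta^{-1/d}$ and $Q(\beta)=\log Z_\beta-P(\beta)$. By Proposition~\ref{prop:logZ}, $Q(\beta)=O(\beta^{-1/21})$. The function $P(\beta_\tau)$ is affine in $\tau$ up to $O(\tau^2\beta^{-1/2})$. Lemma~\ref{lem:convex} therefore provides $S_\beta'$ such that
\[
Q(\beta_\tau)\ge Q(\beta)+\tau S'_\beta-o(1)\qquad(|\tau|\le\beta^{9/20}).
\]
Taking $\tau=\pm\beta^{9/20}$ shows that $S_\beta'=O(\beta^{-1/21-9/20})=o(\beta^{-1/2})$. So $Q(\beta')\ge Q(\beta)-o(1)$ whenever $\beta'-\beta=O(\beta^{3/2})$. Exchanging $\beta$ and $\beta'$, we get $Q(\beta')-Q(\beta)\to0$.

For each fixed real $x$ it follows that
\[
\log\EE_\beta e^{xY}=P(\beta-x\beta^{3/2})-P(\beta)-\kappa_1x\beta^{-1/2}+o(1)\longrightarrow\frac{\kappa_2}2x+\kappa_1x^2.
\]
Convergence of moment generating functions near $0$ implies convergence in law \cite{Cur}.
\end{proof}

\subsection{The decrease of the characteristic function}

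\begin{proposition}\label{prop:cf}
For $|x|\le\pi\beta^{-3/2}$, we have $|\EE_\beta e^{ixY}|\le Ce^{-c|x|^{2/3}}$.
\end{proposition}

\begin{proof}
Let $k=\lfloor c_0/\beta\rfloor$, with $c_0>0$ small. By Lemma~\ref{lem:crude}, $K_2(s)\le e^{1/\beta}$ for $s\le k$. By \eqref{eq:two}, $\sum_s\Omega_1(s,\infty)\le e^{\pi^2/(12\beta)}$. Since $1+\pi^2/12<\pi^2/4$, formula \eqref{eq:recK} and Proposition~\ref{prop:logZ} give $\PP_\beta(b_0<k)\le e^{-c/\beta}$.

By \eqref{eq:recK}, the generating function of the lex sets with $b_0=b$ is $1/(q)_b$ times a series with non-negative coefficients. As in \cite{Bur}, we use the inequality $(1-|z|)/|1-z|\le\exp(\operatorname{Re}z-|z|)$, valid for $|z|<1$. For $b\ge k$ and $|\theta|\le\pi$, it yields
\[
\bigl|\EE_\beta[e^{i\theta N}\mid b_0=b]\bigr|\le\exp\Bigl(-e^{-c_0}\sum_{r=1}^k(1-\cos r\theta)\Bigr).
\]
If $k|\theta|\le\pi$, the sum is at least $ck^3\theta^2$. Otherwise it is at least $k-\pi/(2|\theta|)\ge k/2$. With $\theta=x\beta^{3/2}$ we obtain $|\EE_\beta e^{ixY}|\le e^{-cx^2}+2e^{-c/\beta}$. This suffices, because $1/\beta\ge|x/\pi|^{2/3}$.
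\end{proof}

\subsection{Proof of the main theorem}

The statement about the constants $\kappa_d$ is in Proposition~\ref{prop:calib}(d). Take $\beta=\beta_n$, so that $\kappa_1\beta^{-2}=n$, and let $p_j=\PP_\beta(N=n+j)$. Fourier inversion gives
\[
p_j=\frac{\beta^{3/2}}{2\pi}\int_{|x|\le\pi\beta^{-3/2}}\EE_\beta[e^{ixY}]\,e^{-ijx\beta^{3/2}}\,dx.
\]
Let $\phi(y)=\pi^{-3/2}\exp(-(y-\kappa_2/2)^2/\pi^2)$ be the limiting density of $Y$. By Propositions~\ref{prop:clt} and \ref{prop:cf}, dominated convergence applies to this integral and to its rescaled differences in $j$. Hence
\begin{gather*}
\beta^{-3/2}p_0\to\phi(0),\qquad\pm\beta^{-3}(p_{\pm1}-p_0)\to\phi'(0),\\
\beta^{-9/2}(p_1-2p_0+p_{-1})\to\phi''(0).
\end{gather*}
The first limit and \eqref{eq:link} prove (ii). Taking logarithms in (ii) and applying Proposition~\ref{prop:logZ} proves (i).

For (iii), use \eqref{eq:link} at $n-1$, $n$ and $n+1$ with the same $\beta$. We find
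\[
\frac{L(n+1)}{L(n)}=e^\beta\frac{p_1}{p_0}=1+\beta+\Bigl(\frac{\kappa_2}{\pi^2}+o(1)\Bigr)\beta^{3/2}.
\]
Since $p_1p_{-1}-p_0^2=p_0(p_1-2p_0+p_{-1})-(p_1-p_0)(p_0-p_{-1})$, we also find
\[
\frac{L(n+1)L(n-1)}{L(n)^2}=\frac{p_1p_{-1}}{p_0^2}=1+\bigl((\log\phi)''(0)+o(1)\bigr)\beta^3=1-\frac{2+o(1)}{\pi^2}\,\beta^3.
\]
Substituting $\beta=\pi/(2\sqrt n)$ completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
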